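# Weak pullbacks and equational theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the varieties of algebras whose free-algebra monads satisfy the Beck–Chevalley condition, by a test that is applied to each axiom in turn. We also give a syntactic characterization of the varieties whose free-algebra functors weakly preserve kernel pairs. For finitely presented theories the first property is undecidable and the second is $\Pi^0_2$-complete.

**Keywords.** Weak pullback, Free algebra, Beck–Chevalley condition, Mal'cev variety, Coalgebra

## Introduction

Many kinds of branching behaviour are specified by operations and equations. Semilattices describe non-determinism, convex sets describe probabilistic choice, and semimodules describe weights. Each variety $\mathcal V$ of algebras has a monad $(F,\eta,\mu)$ on the category of sets, where $FX$ is the free algebra on $X$.

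Reasoning with relations over $F$ usually needs some hypothesis about weak pullbacks. In this article we ask how such hypotheses can be recognized from the equations.

### The Beck–Chevalley condition.

A monad satisfies the *Beck–Chevalley condition* if its functor preserves weak pullbacks and the naturality squares of its multiplication are weak pullbacks. This is the hypothesis under which Garner [10] obtains a weak distributive law over the powerset monad.

Clementino, Hofmann and Janelidze [8] began the study of which varieties satisfy it. They settled the case of semimodules over a semiring, leaving general varieties open. Equational descriptions are known for some neighbouring properties: Szawiel and Zawadowski [20, 21] identify the monads of linear regular theories and of regular theories (see also Manes [16]).

We give an answer for arbitrary varieties (Theorem 3.1). Call a subset of an algebra *convex* if it is closed under the idempotent terms. Each operation symbol induces an operation on convex subsets. We show that the Beck–Chevalley condition holds exactly when these induced operations satisfy the axioms again, and that each axiom need only be tested at one generic tuple of subsets.

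The pattern of this result comes from Gautam's theorem [11] on the equations that survive in algebras of subsets. Algebras of convex subsets are familiar from the theory of modes [19]. They have also been derived from weak distributive laws, by Goy and Petrişan [12] and by Bonchi and Santamaria [6]. Our main point is the converse: the equations for convex subsets already force the whole Beck–Chevalley condition.

### Kernel pairs.

Gumm and Schröder [15] split weak pullback preservation into two parts, concerning preimages and kernel pairs. For free-algebra functors, Gumm [13] characterized the first part syntactically. For the second he gave a necessary condition on ternary terms, and a sufficient one, the existence of a Mal'cev term. Gumm and Freese [14] then showed that lattices also have the property.

We close the gap between these conditions, and prove the following.

1. Weak preservation of kernel pairs is equivalent to two schemes of conditions on terms. Neither scheme can be omitted, and the number of variables cannot be bounded (Theorem 4.1).
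2. The Mal'cev varieties are exactly those for which the property survives every addition of operations and equations (Theorem 4.3).
3. The property is $\Pi^0_2$-complete for finite presentations (Theorem 5.1).

### Questions not considered.

We treat finitary, one-sorted theories over sets. Presentations of set functors, as opposed to monads, are studied by Adámek, Gumm and Trnková [1]. For the Beck–Chevalley condition we prove undecidability, but we do not determine the exact degree.

## 1. Free-algebra monads: Definitions and examples

**Context.** We fix a finitary signature and a set $\Sigma$ of equations, defining a variety $\mathcal V$. We write $s\approx t$ when an equation holds in $\mathcal V$, and we assume that $x\not\approx y$. Empty algebras are allowed.

The elements of $FX$ are the terms over $X$, modulo $\approx$. For $f\colon X\to Z$, the homomorphism $Ff$ renames variables. The map $\mu\colon FFX\to FX$ performs substitution.

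A commuting square of sets is a *weak pullback* if the mediating map to the pullback is surjective.

**Definition 1.1.** Consider a cospan $X\xrightarrow{f}Z\xleftarrow{g}W$, with pullback $P$ and projections $\pi_1,\pi_2$. Elements $p\in FX$ and $q\in FW$ are *matching* if $Ff(p)=Fg(q)$. An *ancestor* of $p$ and $q$ is an element $s\in FP$ such that $F\pi_1(s)=p$ and $F\pi_2(s)=q$. The functor $F$ *weakly preserves* this pullback if every matching pair has an ancestor.

(The word 'ancestor' is from [14].) A *kernel pair* is a pullback with $f=g$.

**Definition 1.2.** The monad satisfies the *Beck–Chevalley condition* if

- $F$ weakly preserves all pullbacks, and
- whenever $f\colon X\to Z$, $p\in FX$ and $Q\in FFZ$ satisfy $Ff(p)=\mu(Q)$, there is $S\in FFX$ with $\mu(S)=p$ and $FFf(S)=Q$.

An equation is *regular* if the same variables occur on both sides. Every consequence of regular equations is regular, by induction on derivations.

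### 1.1. Examples

**Strongly regular theories.** Suppose that the two sides of each axiom list the same variables, in the same order and without repetition. Carboni and Johnstone [7] showed that $F$ then preserves pullbacks, and that the naturality squares of $\eta$ and $\mu$ are pullbacks. In particular, the Beck–Chevalley condition holds.

**Mal'cev varieties.** A *Mal'cev term* is a term $m$ with $m(x,y,y)\approx x\approx m(y,y,x)$. By Mal'cev's theorem (see [5]), there is such a term if and only if any two congruences on an algebra in $\mathcal V$ permute. In that case $F$ weakly preserves kernel pairs [13].

## 2. Refinements and convex subsets

**Context.** In this section and the next, we assume that every operation symbol depends in $\mathcal V$ on all of its arguments. This can be arranged by deleting the dummy arguments, which changes no free algebra except possibly $F\emptyset$.

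**Definition 2.1.** A term $e(y_1,\dots,y_n)$ is *idempotent* if $e(u,\dots,u)\approx u$. A subset of an algebra in $\mathcal V$ is *convex* if it is closed under all idempotent terms.

A *refinement* of a $k$-ary symbol $\sigma$ is a term $s(\bar y_1,\dots,\bar y_k)$, in $k$ disjoint finite lists of variables, such that
$$s(u_1,\dots,u_1,\ \dots,\ u_k,\dots,u_k)\approx\sigma(u_1,\dots,u_k).$$

None of the lists $\bar y_i$ can be empty, because $\sigma$ depends on $u_i$. The symbol $\sigma$ is a refinement of itself.

**Definition 2.2.** For convex subsets $S_1,\dots,S_k$ of an algebra $A\in\mathcal V$, let
$$\sigma^\sharp(S_1,\dots,S_k)=\{\,s(\bar a_1,\dots,\bar a_k)\mid s\text{ is a refinement of }\sigma,\ \bar a_i\text{ is a list from }S_i\,\}.$$
We write $\mathcal CA$ for the set of all convex subsets of $A$, including $\emptyset$, with these operations.

The set $\sigma^\sharp(\bar S)$ is convex. Indeed, if $e$ is idempotent and $s_1,\dots,s_n$ are refinements of $\sigma$ in disjoint variables, then $e(s_1,\dots,s_n)$ is again a refinement of $\sigma$.

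For a term $t$, we write $t^\sharp$ for its interpretation in $\mathcal CA$. Here $t$ is a syntactic term, since we do not yet know that $\mathcal CA$ lies in $\mathcal V$. The following properties hold for operation symbols by definition, and hence for terms by induction.

**Fact 2.3.**

1. $t^\sharp$ is monotone, and it sends singletons $\{a_1\},\dots,\{a_k\}$ to $\{t(\bar a)\}$.
2. $t^\sharp(\bar S)$ is empty if and only if some variable occurring in $t$ is assigned the empty set.
3. If $h$ is a homomorphism and $h(S_i)\subseteq S_i'$ for all $i$, then $h(t^\sharp(\bar S))\subseteq t^\sharp(\bar S')$.

### 2.1. Generic convex subsets

Fix variables $U=\{u_1,\dots,u_k\}$. Let $Y$ be the disjoint union of countably infinite sets $Y_1,\dots,Y_k$, and let $c\colon Y\to U$ send $Y_i$ to $u_i$. Let $E_i\subseteq FY$ be the set of idempotent terms in variables from $Y_i$. It is convex.

**Definition 2.4.** The set of *expansions* of a term $t$ over $U$ is
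$$\mathrm{Exp}(t)=t^\sharp(E_1,\dots,E_k)\subseteq FY.$$

Thus an expansion is built from the root of $t$ downwards. A symbol is replaced by a refinement, the resulting copies of its arguments are expanded independently, and a variable is replaced by an idempotent term. By Fact 2.3(1,3),
$$Fc(e)=t\qquad\text{for all }e\in\mathrm{Exp}(t).\tag{1}$$

**Lemma 2.5.** *Let $S_1,\dots,S_k$ be non-empty convex subsets of $A\in\mathcal V$. Call a homomorphism $h\colon FY\to A$ admissible if $h(Y_i)\subseteq S_i$ for all $i$. Then*
$$t^\sharp(S_1,\dots,S_k)=\{\,h(e)\mid e\in\mathrm{Exp}(t),\ h\text{ admissible}\,\}.$$

*Proof.* If $h$ is admissible then $h(E_i)\subseteq S_i$, by convexity. So the inclusion from right to left is Fact 2.3(3).

We prove the other inclusion by induction on $t$. For $t=u_i$, every element of $S_i$ is the image of a variable in $Y_i$ under some admissible $h$.

Let $t=\sigma(t_1,\dots,t_m)$. An element of $t^\sharp(\bar S)$ has the form $s(b_1,\dots,b_n)$. Here $s$ refines $\sigma$, and $b_l\in t_{j(l)}^\sharp(\bar S)$, where $j(l)$ is the number of the list containing the $l$-th variable of $s$. By induction, $b_l=h_l(e_l)$ with $e_l\in\mathrm{Exp}(t_{j(l)})$ and $h_l$ admissible.

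Choose injections $\iota_1,\dots,\iota_n\colon Y\to Y$ that have disjoint images and map each $Y_i$ into itself. By Fact 2.3(3), $F\iota_l(e_l)\in\mathrm{Exp}(t_{j(l)})$. Hence
$$e=s(F\iota_1(e_1),\dots,F\iota_n(e_n))$$
is an expansion of $t$. Since the images are disjoint, there is an admissible $h$ with $h\circ F\iota_l=h_l$ for all $l$. Then $h(e)=s(b_1,\dots,b_n)$. ∎

## 3. Characterizing the Beck–Chevalley condition

**Theorem 3.1.** *The following are equivalent.*

1. *The free-algebra monad of $\mathcal V$ satisfies the Beck–Chevalley condition.*
2. *Every axiom in $\Sigma$ is regular, and its two sides have the same expansions.*
3. *For every $A\in\mathcal V$, the algebra $\mathcal CA$ of convex subsets is in $\mathcal V$.*
4. *For every function $f\colon X\to Z$, the fibre map*
$$\phi_f\colon FZ\to\mathcal C(FX),\qquad \phi_f(t)=(Ff)^{-1}(t),$$
*is a homomorphism.*

The map in item (4) is well defined, because the fibres of a homomorphism are convex.

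For illustration, consider semilattices. Every term is idempotent, so the convex subsets are the subsemilattices, and $S\vee^\sharp T=\{s\vee t\mid s\in S,\ t\in T\}$. This operation is associative and commutative, and it is idempotent on subsemilattices. We recover the Beck–Chevalley condition for the non-empty finite powerset monad.

### 3.1. Proof of Theorem 3.1

We prove $(1)\Rightarrow(4)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$. One inclusion needed for item (4) always holds, by Fact 2.3(1,3):
$$\sigma^\sharp(\phi_f(t_1),\dots,\phi_f(t_k))\subseteq\phi_f(\sigma(t_1,\dots,t_k)).\tag{2}$$

**From (1) to (4).** Suppose that $Ff(p)=\sigma(t_1,\dots,t_k)$. Define $\tau\colon U\to FZ$ by $\tau(u_i)=t_i$, and let $Q=F\tau(\sigma(u_1,\dots,u_k))$. Then $\mu(Q)=Ff(p)$, so there is $S\in FFX$ with $\mu(S)=p$ and $FFf(S)=Q$.

The elements $S$ and $\sigma(u_1,\dots,u_k)$ are matching for the cospan
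$$FX\xrightarrow{Ff}FZ\xleftarrow{\tau}U.$$
Let $s$ be an ancestor. Its variables are pairs $(a,u_i)$ with $a\in\phi_f(t_i)$. Since $F\pi_2(s)=\sigma(u_1,\dots,u_k)$, grouping these variables by their second components exhibits $s$ as a refinement of $\sigma$. Substituting $a$ for each variable $(a,u_i)$ gives $\mu(F\pi_1(s))=\mu(S)=p$. Thus the inclusion (2) is an equality.

**From (4) to (2).** Consider an axiom $l\approx r$ over $U$. Its sides are equal in $FU$. Hence, for every $f$ with codomain $U$,
$$l^\sharp(\phi_f(u_1),\dots,\phi_f(u_k))=r^\sharp(\phi_f(u_1),\dots,\phi_f(u_k)).$$

First let $f$ be the inclusion of $U\setminus\{u_i\}$. The fibre over $u_i$ is empty, because $\mathcal V$ is non-trivial. The fibres over the other variables are non-empty. By Fact 2.3(2), $u_i$ occurs in $l$ if and only if it occurs in $r$. So all the axioms are regular, and hence so are all the equations of $\mathcal V$.

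Now let $f=c$. By regularity, $\phi_c(u_i)=E_i$. The displayed equation becomes $\mathrm{Exp}(l)=\mathrm{Exp}(r)$.

**From (2) to (3).** Assign convex subsets to the variables of an axiom. If one of them is empty, both sides are empty, by regularity and Fact 2.3(2). Otherwise the two sides agree by Lemma 2.5.

**From (3) to (4).** Since $\mathcal C(FX)\in\mathcal V$, there is a homomorphism $\kappa\colon FZ\to\mathcal C(FX)$ that agrees with $\phi_f$ on variables.

We have $\kappa(t)\subseteq\phi_f(t)$ by induction on $t$, using monotonicity and the inclusion (2). We also have $p\in\kappa(Ff(p))$ for all $p\in FX$. This is by induction on $p$, using the fact that each symbol refines itself. The second statement says that $\phi_f(t)\subseteq\kappa(t)$. So $\phi_f=\kappa$.

**From (4) to (1).** We have already seen that item (4) makes all the equations of $\mathcal V$ regular. Both halves of Definition 1.2 come from the following lemma.

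**Lemma 3.2.** *Assume item (4). Let $q$ be a term whose variables are exactly $u_1,\dots,u_k$, and suppose that $Ff(p)=q(t_1,\dots,t_k)$ in $FZ$. Then there are $e\in FY$ and a homomorphism $h\colon FY\to FX$ such that*
$$Fc(e)=q,\qquad h(e)=p,\qquad Ff(h(y))=t_i\quad\text{for }y\in Y_i.$$

*Proof.* We have $p\in q^\sharp(\phi_f(t_1),\dots,\phi_f(t_k))$. The fibres are therefore non-empty, by Fact 2.3(2). Apply Lemma 2.5 and equation (1). ∎

For the multiplication, suppose that $Ff(p)=\mu(Q)$. Write $Q=F\tau(q)$ with $\tau\colon U\to FZ$, and apply the lemma with $t_i=\tau(u_i)$. Let $h_0\colon Y\to FX$ be the restriction of $h$, and put $S=Fh_0(e)$. Then $\mu(S)=h(e)=p$. Since $Ff\circ h_0=\tau\circ c$, we also have
$$FFf(S)=F\tau(Fc(e))=Q.$$

For the functor, let $p$ and $q$ be matching for $X\xrightarrow{f}Z\xleftarrow{g}W$. Let $u_1,\dots,u_k\in W$ be the variables of $q$, and apply the lemma with $t_i=g(u_i)$.

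For $y\in Y_i$, the term $h(y)$ is sent by $Ff$ to the variable $g(u_i)$. By regularity, all its variables lie in $f^{-1}(g(u_i))$, and it is idempotent. Let $h'(y)\in FP$ be obtained from $h(y)$ by renaming each variable $x$ to $(x,u_i)$. This defines a homomorphism $h'\colon FY\to FP$.

We have $F\pi_1\circ h'=h$. By idempotence, $F\pi_2(h'(y))=u_i$ for $y\in Y_i$. Hence $h'(e)$ is an ancestor of $p$ and $q$, and Theorem 3.1 is proved. ∎

### 3.2. A note about ordered monoids

Here is a family of varieties to which item (2) can be applied directly. Let $M$ be a partially ordered monoid, with multiplication monotone in both arguments. Consider semilattices with unary operations $m\in M$, subject to
$$1u\approx u,\qquad m(nu)\approx(mn)u,\qquad m(u\vee v)\approx mu\vee mv,\qquad mu\vee nu\approx nu\ \ (m\le n).$$
The free algebra on $X$ consists of the non-empty finitely generated down-sets of $M\times X$, which we write as joins of generators $mx$. The refinements of $m$ are the joins $\bigvee_j m_jy_j$ in which every $m_j\le m$ and some $m_j=m$.

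**Proposition 3.3.** *This variety satisfies the Beck–Chevalley condition if and only if every $k\le mn$ in $M$ has the form $m'n'$ with $m'\le m$ and $n'\le n$.*

*Proof.* The axioms are regular. Call a term $t$ *full* if $\mathrm{Exp}(t)=\phi_c(t)$. The terms $u$ and $mu$ are full.

A join $t\vee t'$ of full terms is full. To see this, take $D\in\phi_c(t\vee t')$. Let $D_t$ be the join of the maximal generators of $D$ that $Fc$ sends below $t$, together with one generator $ny\le D$ over each maximal generator $nu_i$ of $t$. Define $D_{t'}$ likewise. Then $D_t\in\phi_c(t)$, $D_{t'}\in\phi_c(t')$ and $D=D_t\vee D_{t'}$.

The term $m(u\vee v)$ is full. An element of its fibre is a join of some $my$, some $mz$, and further generators $ky'$ and $kz'$ with $k\le m$. (Here $y,y'$ lie over $u$, and $z,z'$ over $v$.) It equals the join of $m(y\vee z)$ with the corresponding elements $k(y'\vee z)$ and $k(y\vee z')$.

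By Theorem 3.1, the Beck–Chevalley condition therefore holds exactly when every $m(nu)$ is full. An expansion of $m(nu)$ is a join of generators $m'n'y$ with $m'\le m$ and $n'\le n$. For $k\le mn$ and $y\ne y'$, the element $(mn)y\vee ky'$ lies in the fibre. If it is an expansion, then $k$ factors as required.

Conversely, given the factorizations, every element of the fibre has the form
$$(mn)y\vee\bigvee_j(m_jn_j)y_j\ =\ m(ny)\vee\bigvee_jm_j(ny\vee n_jy_j)$$
with $m_j\le m$ and $n_j\le n$. This is an expansion of $m(nu)$. ∎

## 4. Characterizing weak preservation of kernel pairs

We now drop the assumption about dummy arguments. Consider the following conditions on terms $p$ and $q$, where $\bar z$ is a list of $n$ further variables.

**(A$_n$)** If $p(x,x,y,\bar z)\approx q(x,y,y,\bar z)$, then there is a term $s$ with
$$s(x,x',y,y,\bar z)\approx p(x,x',y,\bar z),\qquad s(x,x,y,y',\bar z)\approx q(x,y,y',\bar z).$$

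**(B$_n$)** If $p(x,x,\bar z)\approx q(x,x,\bar z)$, then there is a term $s$ with
$$s(x,x,y,y,\bar z)\approx p(x,y,\bar z),\qquad s(x,y,x,y,\bar z)\approx q(x,y,\bar z).$$

Each says that $F$ weakly preserves the pullback of two surjections that identify just one pair of elements. In (A$_n$) the two pairs lie over different points, and in (B$_n$) over the same point. Condition (A$_0$) is Gumm's necessary condition [13].

**Theorem 4.1.**

1. *$F$ weakly preserves kernel pairs if and only if (A$_n$) and (B$_n$) hold for all $n$.*
2. *Some variety satisfies every (A$_n$), but not (B$_0$).*
3. *Some variety satisfies every (B$_n$), but not (A$_0$).*
4. *For each $N$, some variety satisfies (A$_n$) and (B$_n$) for all $n\le N$, although its functor does not weakly preserve kernel pairs.*

### 4.1. Proof of Theorem 4.1

**Item (1).** We first recall from [13] that $F$ weakly preserves kernel pairs if and only if it weakly preserves pullbacks of surjections between finite sets.

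In one direction, a matching pair for a kernel pair involves only finitely many variables. So we may restrict the function to those variables, and its codomain to their image.

In the other direction, let $f\colon X\to Z$ and $g\colon W\to Z$ be surjective. There are retractions $X+W\to X$ and $X+W\to W$ over $Z$. Together they map the kernel pair of $[f,g]$ to the pullback $P$, and this map carries ancestors to ancestors.

It follows that the two schemes are necessary. For sufficiency, consider surjections $f$ and $g$ of finite sets. We argue by induction on $|P|-|Z|$, much as one extends the Riesz refinement property of a commutative monoid from two summands to many.

If $f$ or $g$ is bijective, ancestors exist trivially. If each identifies exactly one pair, one of the schemes applies. Otherwise, by symmetry, we may write $f$ as a composite
$$X\xrightarrow{f_1}X'\xrightarrow{f_2}Z$$
of non-injective surjections. Let $P'=X'\times_ZW$. The projection $P'\to X'$ is surjective, and $P\cong X\times_{X'}P'$. Moreover $|P'|<|P|$ and $|X'|>|Z|$. So the induction hypothesis applies to both of these pullbacks.

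Given matching $p$ and $q$, take an ancestor $s'\in FP'$ of $Ff_1(p)$ and $q$. Then $p$ and $s'$ are matching over $X'$, and any ancestor of theirs is an ancestor of $p$ and $q$.

**Item (2).** Take commutative monoids with $2x\approx3x$. Terms are linear combinations with coefficients in $\{0,1,2\}$, under truncated addition. (This is an instance of the monoid-valued functors considered in [8].)

For (A$_n$), let $s$ take the coefficients of $x$, $x'$ and $\bar z$ from $p$, and those of $y$ and $y'$ from $q$.

For (B$_0$), consider $p=x+y$ and $q=x+2y$. An ancestor would be a $2\times2$ matrix with row sums $1,1$ and column sums $1,2$. The row sums force exactly two entries to be $1$ and the others to be $0$, and then the column sums are wrong.

For the remaining items we turn functors into varieties. A *flat presentation* consists of symbols of positive arity and of regular equations in which each side is one symbol applied to variables. It defines a functor $G$, where $GX$ is the set of expressions $\sigma(x_1,\dots,x_k)$ modulo the instances of the equations.

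**Lemma 4.2.** *For every flat presentation there is a variety with $FX\cong X+1+GX$, naturally in $X$. This $F$ weakly preserves exactly the same pullbacks as $G$.*

*Proof.* Add a constant $\bot$. Add equations saying that an operation returns $\bot$ whenever one of its arguments is $\bot$ or begins with an operation symbol. Every term then reduces to an element of $X+\{\bot\}+GX$.

This set is itself a model. An operation applied to variables returns the corresponding element of $GX$, and otherwise it returns $\bot$. The original equations hold because they are regular. So the set is the free algebra. The second assertion holds because renaming preserves the three summands. ∎

**Item (3).** Begin with two ternary symbols and the equation $p_0(x,x,y)\approx q_0(x,y,y)$. The elements $p_0(x,x',y)$ and $q_0(x,y,y')$ have no ancestor: each has only one representing expression, and the head symbols differ.

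We enlarge the presentation. For every pair $p,q$ as in the hypothesis of some (B$_n$), both containing all of $x,y,\bar z$, adjoin a symbol $s$ together with the two required equations.

Call a quadruple *special* if it has the form $(a,a,b,b)$ or $(a,b,a,b)$. A new expression whose first four arguments are special is identified with exactly one old element. Indeed, if both forms apply then the four arguments are equal, and $p$ and $q$ agree there. The other new expressions are identified with nothing. So the old functor embeds in the new one.

We claim that no new expression is an ancestor of $p_0(x,x',y)$ and $q_0(x,y,y')$. Suppose that its first four arguments $(a,b,c,d)$, taken from $\{x,x',y,y'\}$, become special when $x,x'$ are identified, and also when $y,y'$ are identified. It suffices to show that they are already special.

If the same form arises both times, then $(a,b,c,d)$ has that form. Otherwise, writing $\sim$ and $\sim'$ for the two identifications in a suitable order, we have
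$$a\sim b,\qquad c\sim d,\qquad a\sim'c,\qquad b\sim'd.$$
If $a\ne b$, then $\{a,b\}$ is the pair identified by $\sim$. Its members are $\sim'$-related only to themselves, so $c=a$ and $d=b$. The case $c\neq d$ is the same. In the remaining case $a=b$ and $c=d$. This proves the claim.

Repeat the enlargement $\omega$ times and take the union. Then (A$_0$) still fails, and (B$_n$) holds for the pairs that contain all the variables.

The other pairs need no new symbols. By regularity, a parameter missing from one of $p,q$ is missing from both, and can be discarded. If $y$ is missing from $p$, take $s(v_1,v_2,v_3,v_4,\bar z)=q(v_1,v_2,\bar z)$. The other cases are symmetric. Now apply Lemma 4.2.

**Item (4).** Let $L=N+4$. Take symbols $j_m$ of each arity $m\ge1$, and equate two $j$-expressions whenever they have the same set of variables. Add an $L$-ary symbol $e$, with $e(\bar x)\approx j_L(\bar x)$ whenever $\bar x$ contains a repetition. Then $GX$ consists of the non-empty finite subsets of $X$ and the injective $L$-tuples in $X$.

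For $n\le N$, the elements $p$ and $q$ in the two schemes have fewer than $L$ variables, so they are subsets. The subset $(p\times q)\cap P$ is an ancestor.

Now consider (B$_{L-2}$) for $p=e(x,y,\bar z)$ and $q=j_L(x,y,\bar z)$. An ancestor of $p$ must be a tuple. But a renaming of a tuple is either a tuple or a set with fewer than $L$ elements, so it is never $q$. Apply Lemma 4.2.

This completes the proof of Theorem 4.1. ∎

### 4.2. A note about Mal'cev conditions

Gumm's sufficient condition is inherited when operations and equations are added. No weaker sufficient condition has this feature.

**Theorem 4.3.** *Let $\mathcal V^+$ be obtained from $\mathcal V$ by adding binary symbols $p,q$ and the equation $p(x,x)\approx q(y,y)$. The following are equivalent.*

1. *$\mathcal V$ has a Mal'cev term.*
2. *For every extension of $\mathcal V$ by operations and equations, the free-algebra functor weakly preserves kernel pairs.*
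3. *$\mathcal V^+$ satisfies (A$_0$).*

*Proof.* That (1) implies (2) is Gumm's result [13], and (2) implies (3) by Theorem 4.1.

Suppose that (1) fails. By Mal'cev's theorem, some $A\in\mathcal V$ has congruences $\alpha,\beta$ and elements with $u\mathrel\alpha v\mathrel\beta w$, but no element $t$ with $u\mathrel\beta t\mathrel\alpha w$. In particular $u\ne v$.

Define congruences on $A^3$ by
$$a\mathrel{\tilde\alpha}b\iff a_0\mathrel\alpha b_0\text{ and }a_1=b_1,\qquad\quad a\mathrel{\tilde\beta}b\iff a_0\mathrel\beta b_0\text{ and }a_2=b_2.$$
Write $o=(v,v,v)$, and make $A^3$ a member of $\mathcal V^+$ by putting
$$p(a,b)=\begin{cases}o&\text{if }a_2=b_2\\(u,v,v)&\text{otherwise,}\end{cases}\qquad q(a,b)=\begin{cases}o&\text{if }a_1=b_1\\(w,v,v)&\text{otherwise.}\end{cases}$$
The operation $p$ respects $\tilde\alpha$ because its two values are related. It respects $\tilde\beta$ because it inspects only the last coordinates. Symmetrically, $q$ respects both congruences.

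Suppose that (A$_0$) supplies a term $s$ with $s(x,x',y,y)\approx p(x,x')$ and $s(x,x,y,y')\approx q(y,y')$. Let $a=(v,v,u)$ and $b=(v,u,v)$, so that $a\mathrel{\tilde\alpha}o\mathrel{\tilde\beta}b$. Then
$$(u,v,v)=s(o,a,o,o)\ \mathrel{\tilde\beta}\ s(o,a,o,b)\ \mathrel{\tilde\alpha}\ s(o,o,o,b)=(w,v,v).$$
The first coordinate of the middle element is an element $t$ with $u\mathrel\beta t\mathrel\alpha w$, a contradiction. ∎

## 5. Deciding the conditions

The schemes of Section 4 ask that for every derivable equation of a certain form, some term exists. We show that this alternation of quantifiers cannot be removed.

**Theorem 5.1.** *Consider finite sets of equations over finite signatures.*

1. *Each of the following properties is $\Pi^0_2$-complete: $F$ preserves pullbacks; $F$ weakly preserves pullbacks; $F$ weakly preserves kernel pairs.*
2. *The Beck–Chevalley condition is undecidable.*

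### 5.1. Proof of Theorem 5.1

**Item (1).** Terms have finitely many variables, so only cospans of finite sets need to be considered. Existence of ancestors says that for all terms $p,q$ and every derivation showing that they match, there are a term $s$ and two further derivations. Uniqueness of ancestors has the same logical form. So the three properties are in $\Pi^0_2$.

For hardness we use deterministic counter machines, with a start state $\iota$ and a final state $\kappa$. Each other state than $\kappa$ has one instruction: an increment, or a test for zero with a decrement. The input is placed in the first counter, and we may assume that all counters are cleared before $\kappa$ is entered. Whether such a machine halts on every input is $\Pi^0_2$-complete [17, 18].

Given a machine with $k$ counters, take constants $0$ and $\bot$, a unary symbol $a$, a ternary symbol $w$, and a $(k+2)$-ary symbol for each state. Call $w$ and the states the *main symbols*. There are three groups of equations.

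- *Collapse.* An operation returns $\bot$ if one of its arguments is $\bot$ or begins with a main symbol.
- *Steps.* An increment of counter $i$ gives
$$q(\dots,c_i,\dots,x,y)\approx q'(\dots,ac_i,\dots,x,y).$$
A test gives
$$q(\dots,0,\dots,x,y)\approx q'(\dots,0,\dots,x,y),\qquad q(\dots,ac_i,\dots,x,y)\approx q''(\dots,c_i,\dots,x,y).$$
We add one more step, $\kappa(ac_1,\dots,x,y)\approx\kappa(c_1,\dots,x,y)$.
- *Transfer.*
$$w(ac,d,x)\approx w(c,ad,x),\qquad w(c,0,x)\approx\iota(c,\bar0,x,x),\qquad w(0,d,x)\approx\kappa(d,\bar0,x,x).$$

We compute the free algebra. A *tally* is a term $a^nt$ whose *end* $t$ is a variable or $0$. Write $TX=\mathbb N\times(X+1)$ for the set of tallies. The step and transfer equations are regular. So, as in Lemma 4.2,
$$FX\cong1+TX+HX,$$
where $HX$ consists of the main symbols applied to tallies, modulo the instances of those equations at tallies.

Steps change neither the ends of the counters nor the last two arguments. Whether a step applies depends on the ends only through the set $J$ of counters that end in $0$. Hence the state expressions, modulo steps, form the set
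$$\sum_{J\subseteq\{1,\dots,k\}}C_J\times X^{k-|J|}\times(TX)^2,$$
where the sets $C_J$ do not depend on $X$.

When $J$ contains every counter, $C_J$ is the set of ordinary configurations modulo steps. Steps are deterministic, so two configurations are equivalent if and only if their runs meet. Therefore the classes $[\iota,n,\bar0]$ and $[\kappa,n,\bar0]$ are equal if and only if the machine halts on $n$.

Modulo the first transfer equation, an expression $w(a^lt,a^mt',v)$ is determined by $n=l+m$, the ends $t,t'$, and the tally $v$. The other two transfer equations act on these classes as follows.

- If both ends are variables, the class is untouched.
- If exactly one end is $0$, the class is identified with a single class of state expressions.
- If both ends are $0$, it is identified with both $([\iota,n,\bar0],v,v)$ and $([\kappa,n,\bar0],v,v)$.

If the machine always halts, no two distinct classes of state expressions become identified. Then $F$ is a sum of finite powers, and it preserves pullbacks.

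Suppose instead that the machine diverges on $n$. Put
$$p=\iota(a^n0,\bar0,x,y),\qquad q=\kappa(a^n0,\bar0,x,y).$$
Then $p(x,x)\approx q(x,x)$. An ancestor as in (B$_0$) would be represented by a triple $(C,v,v')$, with $C$ a class of ordinary configurations. Renaming leaves $C$ unchanged, and a triple whose two tallies differ is identified with no other triple. So $C$ would equal both $[\iota,n,\bar0]$ and $[\kappa,n,\bar0]$, which is impossible. Thus $F$ does not weakly preserve kernel pairs.

**Item (2).** Fix a finitely presented monoid $M$ with undecidable word problem (see [9]). Given words $u$ and $v$, take a unary symbol for each generator, and a binary symbol $b$. The axioms are the relations of $M$, together with
$$u\,b(x,x)\approx v\,b(x,x).$$

If $u=v$ in $M$, the last axiom is redundant. The theory is then strongly regular, and the Beck–Chevalley condition holds (Section 1.1).

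Suppose that $u\ne v$ in $M$. For a set $X$, let
$$AX=\{\bot\}+(M\times X)+\bigl(M\times(M\times X)^2\bigr)/{\sim},$$
where $(m,t,t)\sim(m',t,t)$ for all $m,m'$. The monoid fixes $\bot$ and otherwise multiplies the first coordinate on the left. Put $b(t,t')=(1,t,t')$ for $t,t'\in M\times X$, and let $b$ return $\bot$ in all other cases. This is a model, and renaming of $X$ acts by homomorphisms. We interpret a variable $x$ as $(1,x)$.

Suppose that $s$ were an ancestor of $u\,b(x,y)$ and $v\,b(x,y)$ as in (B$_0$). Its value in the model on four variables would be represented by a triple $(m,t,t')$. This triple would have renamings $(u,(1,x),(1,y))$ and $(v,(1,x),(1,y))$, which forces $u=m=v$. So (B$_0$) fails, and with it the Beck–Chevalley condition. ∎

### 5.2. A decidable case

For some varieties, the number of parameters in Theorem 4.1 can be bounded after all. A term of arity $d+1\ge3$ is a *near-unanimity term* if it returns $x$ whenever at least $d$ of its arguments are $x$. Lattices have one with $d=2$.

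We use the interpolation theorem of Baker and Pixley [2]. In an algebra with such a term, a partial operation with finite domain extends to a term operation if each of its restrictions to at most $d$ points does.

**Proposition 5.2.** *Let $\mathcal V$ be generated by a finite algebra $A$ with a $(d+1)$-ary near-unanimity term. Then $F$ weakly preserves kernel pairs if and only if (A$_n$) and (B$_n$) hold for all $n\le|A|^d$. For finite signatures, this is decidable from $A$ and $d$.*

*Proof.* Assume the schemes for $n\le|A|^d$, and consider $p,q$ as in either scheme, with $n$ arbitrary. The equations required of $s$ prescribe its values on two subsets of $A^{n+4}$. They agree on the intersection, by the hypothesis on $p$ and $q$. So they define a partial operation.

Take at most $d$ points in its domain. On these points the $n$ parameters have at most $|A|^d$ different columns of values. In $p$ and $q$, identify the parameters that have equal columns. The resulting pair has an ancestor, and this term agrees with the partial operation at the chosen points.

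By interpolation, the partial operation extends to a term operation $s$. The required equations hold in $A$, and hence in $\mathcal V$. Theorem 4.1(1) now gives the equivalence.

Finally, the term operations of $A$ of any given arity can be computed, so the finitely many remaining conditions can be checked. ∎

The same reduction to two schemes applies to any finitary set functor that preserves injections, since the proof of Theorem 4.1(1) uses only renaming. For the role of these preservation properties in the lifting of relations and of the powerset monad, see [3, 4].
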